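\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\title{Diagonal Ramsey Bounds with Many Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lu and Wang proved that $R(k,k)\le3.69507^k$ for large $k$.
We lower the base and strengthen the conclusion: for large $k$ and every $n\ge1$, each red--blue coloring on at least $(13/4)^kn$ vertices has a monochromatic $K_k$ that extends to a monochromatic $K_{k+1}$ in at least $n$ ways.
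If $n\ge C^k$ for a suitable constant $C$, the base drops to $21/8$.
The numerical checks need only a calculator.
For $n=1$ we do not reach the recent computer-assisted bases below $3$; what is new is the bound over the whole range of $n$.
\end{abstract}

\section{Introduction}
The Ramsey number $R(k,k)$ is the smallest $N$ for which no red--blue coloring of $K_N$ avoids a monochromatic $K_k$.
Erd\H{o}s and Szekeres~\cite{ES} showed that it is at most $4^k$.
The base was first lowered by Campos, Griffiths, Morris, and Sahasrabudhe~\cite{CGMS}, and Balister et al.~\cite{BBC} found a second proof that works for any number of colors.
Gupta, Ndiaye, Norin, and Wei~\cite{GNNW} reached $3.8$, and Lu and Wang~\cite{LW} reached $3.69507$.

Further progress came quickly.
By weighting the vertices, Kim and Liu~\cite{KL} obtained $3.546$ without a computer, and Chen, Fan, and Wang~\cite{CFW} obtained $3.4451$ with one.
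Later versions of~\cite{CFW} record the base $2.9921$, reported by Sukhatankar, lower it to $2.9710892$, and then lower it again.

We consider a stronger conclusion.
An \emph{extension} of a monochromatic clique is a vertex joined to all of it in its color; the clique and its extensions form a \emph{book}.
Let $r_k(n)$ be the smallest $N$ that forces a monochromatic $K_k$ with at least $n$ extensions, so that $r_k(1)=R(k+1,k+1)$.
These numbers go back to Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS} and Thomason~\cite{Thomason}.
The argument of~\cite{ES} gives $r_k(n)\le4^kn$, and Thomason conjectured a bound close to $2^kn$.
Conlon~\cite{Conlon} proved that $r_k(n)=(2^k+o(1))n$ for fixed $k$, but his proof and its refinement~\cite{CFoW} need $n$ to be far more than exponential in $k$.
We know of no earlier statement with a base below $4$ that is uniform in $n$.

\begin{theorem}\label{thm:main}
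There is a constant $C$ such that, for all sufficiently large $k$,
\begin{align}
 r_k(n)&\le(13/4)^k\,n\qquad\text{for every }n\ge1,\label{eq:main}\\
 r_k(n)&\le(21/8)^k\,n\qquad\text{for every }n\ge C^k.\label{eq:large}
\end{align}
\end{theorem}

In particular $R(k,k)\le3.25^k$.
On the $3.69507^k$ vertices used in~\cite{LW}, there is a monochromatic $K_k$ with at least $1.13^k$ extensions.

The theorem falls short in two respects.
At $n=1$ it improves on~\cite{LW} and on the computer-free bound of~\cite{KL}, but it is weaker than the latest bounds of~\cite{CFW}, so it sets no record for $R(k,k)$ itself.
Also, the natural target is $r_k(n)\le2^{k+o(k)}n$.
We reach the base $2$ only when $k=o(\log n)$ and the coloring has balanced degrees; see Corollary~\ref{cor:lossless}.

\subsection{Proof Outline}
We grow a red clique and a blue clique from one set $X$, and each clique has its own weighted set of extensions.
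When a vertex joins one clique, we restrict the extensions of that clique and reweight those of the other by a smaller amount $\theta$.
Two positive semidefinite kernels on $X$ describe the resulting changes in degree.
Their positivity prevents both possible moves from being expensive (Lemma~\ref{lem:kernel}).
A maximal configuration then yields two books whose total loss is controlled (Proposition~\ref{prop:books}).

For~\eqref{eq:large}, we retain the whole graph as the source of red extensions and pass through red neighborhoods until the blue density is high enough.
For~\eqref{eq:main}, we apply the proposition to three linear bounds on the exponent, each of which is used in proving the others.

Growing a book in each color, and using positivity of mixed moments with a function built from $\cosh\sqrt z$, are ideas of~\cite{BBC}.
The high power of the excess density comes from~\cite{GNNW}, unequal weights and retained sets from~\cite{LW}, and reweighting during a step of the other color from~\cite{KL,CFW}.
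The latest version of~\cite{CFW} also estimates an expected minimum of two exponentials.
We have not compared the two arguments in detail, and that one may extend to books as well.

\section{A Correlation Inequality}
Logarithms are natural.
We begin with an inequality in two real variables and then average it over a pair of kernels.

\begin{definition}[Valid Pair]
Let $0<\theta<1/2$ and $\kappa>0$.
The pair $(\theta,\kappa)$ is \emph{valid} if there are $a,\gamma>0$ such that
\begin{equation}\label{eq:valid}
 UV^{1/\theta}\ge\kappa+a\log(UV)+\gamma(U-1)(V-1)\qquad(U,V>0).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:valid}
The pair $(1/3,6/7)$ is valid, and so is $(1/m,2^{-m-1})$ for every integer $m\ge3$.
\end{lemma}

Appendix~\ref{sec:scalar} contains the calculation.
A \emph{positive kernel} on a finite probability space is a symmetric positive semidefinite matrix $Z(u,v)$ indexed by its points.
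We regard it as a random variable by sampling $u$ and $v$ independently.
Its mean is nonnegative, and by Schur's theorem entrywise products of positive kernels are positive.

\begin{lemma}[Two Kernels]\label{lem:kernel}
Let $(\theta,\kappa)$ be valid, $\kappa'<\kappa$, and $C\ge1$.
There is $T$ such that the following holds for all sufficiently large $M$.
If $Z_1,Z_2$ are positive kernels on the same space with
\[
 Z_c\le CM,\qquad \PP(Z_c\ge t)\le C(1+t/M)^{-M}\quad(t\ge0,\ c=1,2),
\]
then
\[
 \E\bigl[\min\{\e^{Z_1+\theta Z_2},\e^{\theta Z_1+Z_2}\}\,\mathbf 1_{|Z_1|,|Z_2|\le T}\bigr]\ge\kappa'.
\]
\end{lemma}

\begin{proof}
For a positive integer $d$, let $\psi_d(z)=\cosh^{2d}\sqrt{z/d}$.
This is an entire function with nonnegative Taylor coefficients and $\psi_d(0)=1$, and $\psi_d(z)\to\e^z$ locally uniformly as $d\to\infty$.
It lies in $[0,1]$ for $z\le0$ and is at most $\min\{\e^z,\e^{2\sqrt{dz}}\}$ for $z\ge0$.
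With $a,\gamma$ as in~\eqref{eq:valid}, put
\[
 G_d(z_1,z_2)=\kappa+a\theta(z_1+z_2)+\gamma(\psi_d(\theta z_1)-1)(\psi_d(\theta z_2)-1).
\]
Positivity gives $\E G_d(Z_1,Z_2)\ge\kappa$.
Let $\eta=(\kappa-\kappa')/2$.

Fix $\sigma\in(2\theta,1)$ and $\xi>0$ with $\sigma\log(1+x)\ge2\theta x$ on $[0,\xi]$.
If $z=\max\{z_1,z_2\}$ lies in $[0,CM]$ and $M$ is large in terms of $d$, then
\[
 G_d(z_1,z_2)\le(\kappa+a+\gamma)(1+z/M)^{\sigma M}.
\]
For $z\le\xi M$ this follows from $G_d\le(\kappa+a+\gamma)\e^{2\theta z}$.
For larger $z$, the left side is at most $\exp(O(\sqrt{dM}))$, while the right side is exponential in $M$.

The variable $Y=(1+\max\{Z_1,Z_2,0\}/M)^M$ satisfies $\PP(Y\ge y)\le2C/y$, so
$\E[Y^\sigma\mathbf 1_{Y\ge y}]\le2Cy^{\sigma-1}/(1-\sigma)$.
Also $Y\ge\max\{Z_1,Z_2\}$.
Hence there is $T_1>0$, independent of $d$, such that the event $\max\{Z_1,Z_2\}>T_1$ contributes at most $\eta$ to $\E G_d$ when $M$ is large.

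Choose $T\ge T_1$ with $\kappa+a\theta(T_1-T)+\gamma\e^{2\theta T_1}\le0$.
Then $G_d\le0$ whenever both arguments are at most $T_1$ and one is below $-T$.
Thus the square $[-T,T_1]^2$ contributes at least $\kappa-\eta$ to $\E G_d$.
Finally, apply~\eqref{eq:valid} to $\e^{\theta z_1}$ and $\e^{\theta z_2}$ in both orders.
For a sufficiently large fixed $d$, this gives $G_d\le\min\{\e^{z_1+\theta z_2},\e^{\theta z_1+z_2}\}+\eta$ on the square, and the lemma follows.
\end{proof}

\section{Two Books and Their Cost}
Call red color $1$ and blue color $2$, and put $\bar c=3-c$.
Let $N_c(A)$ be the set of vertices joined in color $c$ to every vertex of $A$; for $A=\varnothing$ it is the whole vertex set.
For $0<\vartheta\le1$ and $0<p\le1$, put $p'=p+\vartheta(1-p)$ and
\[
 D_\vartheta(p)=p'\log(p'/p)+(1-p')\log(1-\vartheta),
\]
with $0\log0=0$.
This is the relative entropy between coins of biases $p'$ and $p$.
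It is nonnegative and convex in $p$ and vanishes at $p=1$, so it is nonincreasing.
Note that $D_1(p)=\log(1/p)$.

\begin{proposition}[Two Books]\label{prop:books}
Fix a valid pair $(\theta,\kappa)$, numbers $p_1,p_2\in(0,1)$, and $W_1,W_2,x_1,x_2,\varepsilon>0$ with
\begin{equation}\label{eq:prices}
 \e^{-x_1}+\e^{-x_2}<\kappa.
\end{equation}
There are $\delta,K_0>0$ with the following property.
Let $K\ge K_0$ and let $k_1,k_2\le K$ be positive integers.
Let $X_0,Y_1,Y_2$ be nonempty vertex sets, not necessarily disjoint, such that $|N_c(u)\cap Y_c|\ge(p_c-\delta)|Y_c|$ for all $u\in X_0$ and both $c$.
Then there are cliques $A_c$ of color $c$ and order $i_c\le k_c$, a nonempty set $X\subseteq X_0\cap N_1(A_1)\cap N_2(A_2)$, and $\Delta_1,\Delta_2\ge0$ such that
\begin{align}
 \log|N_c(A_c)\cap Y_c|&\ge\log|Y_c|-i_cD_1(p_c)-i_{\bar c}D_\theta(p_c)-\Delta_c\qquad(c=1,2),\label{eq:pages}\\
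 \log|X|&\ge\log|X_0|-x_1i_1-x_2i_2+W_1\Delta_1+W_2\Delta_2-\varepsilon K,\label{eq:source}
\end{align}
and at least one of $i_1=k_1$, $i_2=k_2$, and $|X|\le K_0$ holds.
\end{proposition}

The proof is in Appendix~\ref{sec:books}.
When $X_0$ is very large, the proposition gives a book with almost no loss.
Statements of this kind appear in~\cite{BBC,YM}.

\begin{corollary}\label{cor:lossless}
For each $\varepsilon\in(0,1/2)$ there is $C\ge2$ such that the following holds for all large $k$ and all $p_1,p_2\in[\varepsilon,1-\varepsilon]$.
Suppose that $|X_0|\ge C^k$, that $Y_1,Y_2$ are nonempty, and that $|N_c(u)\cap Y_c|\ge p_c|Y_c|$ for all $u\in X_0$ and both $c$.
Then, for some $c$, a $K_k$ of color $c$ has at least $\e^{-\varepsilon k}p_c^k|Y_c|$ extensions.
\end{corollary}

\begin{proof}
First fix $p_1,p_2$.
By Lemma~\ref{lem:valid}, there is a valid pair with $D_\theta(p_c)\le\varepsilon/4$ for both $c$.
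Choose $x_1=x_2=x$ satisfying~\eqref{eq:prices}, and set $W_1=W_2=4(2x+1)/\varepsilon$ and $C=\e^{2x+2}$.
Apply Proposition~\ref{prop:books} with error parameter $1$ and $k_1=k_2=K=k$.
By~\eqref{eq:source}, $|X|\ge\e^k>K_0$, so $i_c=k$ for some $c$.
Since $X\subseteq X_0$, the same inequality gives $\Delta_c\le\varepsilon k/4$.
Now~\eqref{eq:pages} supplies $\e^{-\varepsilon k/2}p_c^k|Y_c|$ extensions.
The spare factor and the margin $\delta$ prove the assertion on a neighborhood of $(p_1,p_2)$, and compactness completes the proof.
\end{proof}

\section{The Bound for Many Extensions}
Put $f(z)=-\log(1-\e^{-z})$ for $z>0$, and let $u=\log(21/8)$.
The inequality $\log y\le(y-1)/\sqrt y$ for $y\ge1$ gives $1/f(z)\ge\e^z\sqrt{1-\e^{-z}}$.
Therefore
\begin{equation}\label{eq:integral}
 \int_0^u\frac{dz}{f(z)}\ge\int_1^{21/8}\sqrt{1-1/t}\,dt
 =\frac{\sqrt{273}}8-\log\frac{\sqrt{21}+\sqrt{13}}{\sqrt8}>1.002.
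\end{equation}

\begin{proof}[Proof of~\eqref{eq:large}]
By~\eqref{eq:integral}, we can choose $0<\varepsilon<1/100$ such that the integral of $1/f$ over $[\varepsilon,u-3\varepsilon]$ exceeds $1$.
Set $z_0=u-3\varepsilon$ and $z_{j+1}=z_j-f(z_j)/k$.
Since $f$ is decreasing, each step uses at most $1/k$ of this integral.
Hence $z_j>\varepsilon$ for all $j\le k$.

Take $C$ from Corollary~\ref{cor:lossless}, let $n\ge C^k$, and consider a coloring on a set $V$ of $N=\lfloor\e^{uk}n\rfloor$ vertices.
By symmetry, we may assume that the set $S_0$ of vertices with red degree at least $2N/5$ has size at least $N/2$.
We try to construct sets $S_0\supseteq S_1\supseteq\cdots\supseteq S_k$ such that $S_j$ consists of extensions of a red $K_j$ and
\[
 |S_j|\ge n\,\e^{(z_j+2\varepsilon)k}.
\]
This holds at $j=0$ for large $k$, and reaching $j=k$ gives the required book.

If some vertex of $S_j$ has at least $(1-\e^{-z_j})|S_j|$ red neighbors in $S_j$, let them form $S_{j+1}$.
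Otherwise every vertex of $S_j$ has at least $\e^{-z_j}|S_j|-1\ge\e^{-z_j-\varepsilon}|S_j|$ blue neighbors in $S_j$.
Apply Corollary~\ref{cor:lossless} with
\[
 X_0=Y_2=S_j,\qquad Y_1=V,\qquad p_1=2/5,\qquad p_2=\e^{-z_j-\varepsilon}.
\]
It gives a red $K_k$ with at least $\e^{-\varepsilon k}(2/5)^kN\ge n$ extensions, or a blue $K_k$ with at least $\e^{-(z_j+2\varepsilon)k}|S_j|\ge n$ extensions.
\end{proof}

\section{The Uniform Diagonal Bound}
Fix $n\ge1$.
For integers $k_1,k_2\ge0$, call a coloring \emph{$(k_1,k_2)$-free} if, for both $c$, every clique of color $c$ and order $k_c$ has fewer than $n$ extensions.
If some $k_c$ is zero, such a coloring has fewer than $n$ vertices.
The common red neighborhood of a red $K_i$ with $i\le k_1$ is $(k_1-i,k_2)$-free, and likewise for blue.
Splitting at a vertex and using induction shows that a $(k_1,k_2)$-free coloring of order $N$ satisfies
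\begin{equation}\label{eq:ES}
 N+1\le n\binom{k_1+k_2}{k_1}\le n\,\e^{rk_1+bk_2}\qquad\text{whenever }\e^{-r}+\e^{-b}\le1.
\end{equation}

\subsection{The Parameters}
Identify $(r,b)$ with the linear form $rk_1+bk_2$, and put
\[
 L_0=(0.5893,\,0.5893),\quad L_1=(1.191,\,0.2822),\quad L_2=(0.2822,\,1.191),\quad L_*=(2.7,\,0.0696).
\]
The form $L_*$ satisfies the condition in~\eqref{eq:ES}.
To $L=L_0$ and $L=L_1$ we attach two forms $L'=(r',b')$ and $L''=(r'',b'')$, two weights, and an interval.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$L=(r,b)$ & $L'$ & $L''$ & $W_1$ & $W_2$ & $I$\\
\midrule
$L_0$ & $L_1$ & $L_2$ & $2$ & $2$ & $[0.445,\,0.555]$\\
$L_1$ & $L_*$ & $L_0$ & $1.594$ & $2.02$ & $[0.245,\,0.304]$\\
\bottomrule
\end{tabular}
\end{center}
In each row, $[1-\e^{-b},\e^{-r}]$ lies in the interior of $I$, and
\begin{equation}\label{eq:dominate}
 W_1L'+W_2L''\le(1+W_1+W_2)L
\end{equation}
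in both coordinates.
For $p\in I$, define
\begin{equation}\label{eq:x}
\begin{aligned}
 x_1(p)&=W_1\bigl(r'-D_1(p)\bigr)-W_2D_{1/3}(1-p),\\
 x_2(p)&=W_2\bigl(b''-D_1(1-p)\bigr)-W_1D_{1/3}(p).
\end{aligned}
\end{equation}
At the endpoints of $I$ we have the following bounds.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$L$ & $p$ & $x_1>$ & $x_2>$ & $\e^{-x_1}+\e^{-x_2}<$\\
\midrule
$L_0$ & $0.445$ & $0.669$ & $1.066$ & $0.8567$\\
$L_0$ & $0.555$ & $1.066$ & $0.669$ & $0.8567$\\
$L_1$ & $0.245$ & $2.020$ & $0.388$ & $0.8112$\\
$L_1$ & $0.304$ & $2.352$ & $0.273$ & $0.8564$\\
\bottomrule
\end{tabular}
\end{center}
Both functions in~\eqref{eq:x} are concave, so $\e^{-x_1}+\e^{-x_2}$ is convex.
It is therefore less than $6/7$ throughout $I$.

\subsection{An Extremal Coloring}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove~\eqref{eq:main}.
Fix $\varepsilon>0$ and let $K$ be large in terms of $\varepsilon$ alone.
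Let $\Gamma$ be the maximum of
\[
 \log(N/n)-L(k_1,k_2)
\]
over $L\in\{L_0,L_1,L_2\}$, integers $0\le k_1,k_2\le K$, and $(k_1,k_2)$-free colorings of order $N\ge1$.
We claim that $\Gamma\le2\varepsilon K$.

Suppose otherwise, and take data attaining the maximum.
Then $k_1,k_2\ge1$ and $N\ge\e^{2\varepsilon K}$.
After exchanging the colors if necessary, $L=(r,b)$ is $L_0$ or $L_1$.
Maximality, applied to neighborhoods, bounds every red degree by $\e^{-r}N$ and every blue degree by $\e^{-b}N$.
Hence every red degree, divided by $N$, lies in $I$.

For each $p\in I$, Proposition~\ref{prop:books} applies with $(\theta,\kappa)=(1/3,6/7)$, $(p_1,p_2)=(p,1-p)$, and the numbers in~\eqref{eq:x}.
Let $\delta(p)$ be the resulting margin.
Finitely many of the open intervals with center $p$ and radius $\delta(p)/2$ cover $I$; their number $J$ depends only on $\varepsilon$.
For one of these centers $p$, at least $N/J$ vertices have red degree at least $(p-\delta(p))N$ and blue degree at least $(1-p-\delta(p))N$.
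Apply the proposition with these vertices as $X_0$ and the whole vertex set as $Y_1$ and $Y_2$.

In each of the three outcomes, $|X|\le K_0n$.
The definition of $\Gamma$, together with~\eqref{eq:ES} when $L'=L_*$, gives
\[
 \log\frac{|N_1(A_1)|}n\le\Gamma+L'(k_1,k_2)-r'i_1,\qquad
 \log\frac{|N_2(A_2)|}n\le\Gamma+L''(k_1,k_2)-b''i_2.
\]
Add~\eqref{eq:source} to the two inequalities~\eqref{eq:pages} with weights $W_1,W_2$, and substitute these upper bounds.
The terms $\Delta_c$ cancel, and by~\eqref{eq:x} so do the terms in $i_1,i_2$.
What remains is
\[
 (1+W_1+W_2)\log(N/n)\le(W_1+W_2)\Gamma+(W_1L'+W_2L'')(k_1,k_2)+\varepsilon K+\log(JK_0).
\]
By~\eqref{eq:dominate}, $\Gamma\le\varepsilon K+\log(JK_0)$, a contradiction for large $K$.

Taking $L=L_0$ and $k_1=k_2=K=k$ in the claim gives $r_k(n)\le n\,\e^{(1.1786+2\varepsilon)k}+1$.
Since $\log(13/4)>1.17865$, a sufficiently small $\varepsilon$ proves~\eqref{eq:main}.
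\end{proof}

\appendix
\section{Proof of the Two-Book Bound}\label{sec:books}
We prove Proposition~\ref{prop:books}.
Write $H$ for Shannon entropy.
The \emph{oscillation} of a function is its maximum minus its minimum.

\emph{Choose the constants.}
Take $\kappa'$ and $\eta\in(0,1)$ with
\begin{equation}\label{eq:eta}
 (\e^{-x_1}+\e^{-x_2})\,\e^{(5+2W_1+2W_2)\eta}<\kappa'<\kappa.
\end{equation}
Choose $\delta>0$ such that $q_c=p_c-2\delta>0$ and $D_\vartheta(q_c)\le D_\vartheta(p_c)+\eta$ for $\vartheta\in\{\theta,1\}$ and both $c$.
Put
\[
 M=\frac{\varepsilon K}{4\log(1/\delta)},\qquad
 s_*=\delta^{4(\varepsilon+x_1+x_2+1)/\varepsilon},\qquad
 C=\max_c\max\Bigl\{\frac1{s_*q_c},\ \e^2(\e/q_c)^{W_c}\Bigr\}.
\]
Take $T$ from Lemma~\ref{lem:kernel}, enlarge it so that $T\ge\log(3/q_c)$ for both $c$, and set $\zeta=\eta/(2T)$.
Choose $m_0\ge4T$ such that
\begin{equation}\label{eq:m0}
 \zeta(m-1)-(4+W_1+W_2)\log(m+1)>2\qquad(m\ge m_0/2).
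\end{equation}
We choose $K_0$ last.
All $o(1)$ terms tend to zero as $K_0\to\infty$, uniformly in the coloring.
Let $\omega(t)=\sqrt K\log(1+\e^{t/\sqrt K})$.
Then $\omega(t)\ge\max\{t,0\}$, $0\le\omega'\le1$, and $0\le\omega''\le K^{-1/2}$.

\emph{Choose a nearly maximal state.}
A \emph{state} consists of:
\begin{enumerate}
\item cliques $A_c$ of color $c$ and order $i_c\le k_c$, and a nonempty set $X\subseteq X_0\cap N_1(A_1)\cap N_2(A_2)$;
\item probability measures $\nu_c$ on $N_c(A_c)\cap Y_c$;
\item functions $s_c:X\to(0,\infty)$ with $\nu_c(N_c(u))\ge q_c+s_c(u)$ for all $u\in X$;
\item a number $m\le m_0$ bounding, for both $c$, the oscillation of $M\log s_c$ on $X$ and that of $\log\nu_c$ on its support.
\end{enumerate}
Note that $s_c\le1$.
Define
\begin{align*}
 \Delta_c&=\log|Y_c|-i_cD_1(p_c)-i_{\bar c}D_\theta(p_c)-H(\nu_c),\\
 \Phi&=\log\sum_{u\in X}\bigl(s_1(u)s_2(u)\bigr)^M+\sum_c\bigl(x_ci_c-W_c\,\omega(\Delta_c)\bigr)-\zeta m.
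\end{align*}
The potential $\Phi$ is bounded above.
Empty cliques, $X=X_0$, uniform measures, $s_c=\delta$, and $m=0$ give $\Phi\ge\log|X_0|-\varepsilon K$.
Fix a state that satisfies this inequality and whose potential is within $\eta$ of the supremum.

Since entropy is at most the logarithm of the support size, \eqref{eq:pages} and~\eqref{eq:source} hold with $\max\{\Delta_c,0\}$ in place of $\Delta_c$.
It remains to derive a contradiction from $i_1<k_1$, $i_2<k_2$, and $|X|>K_0$.
The lower bound on $\Phi$ and the oscillation bound give $M\log s_c\ge-(\varepsilon+x_1+x_2)K-m_0$, so $s_c\ge s_*$.
Let $\mu$ be the probability measure on $X$ proportional to $(s_1s_2)^M$.
In computations involving one color, we omit the subscript $c$.

\emph{Bound the oscillation.}
We show that $m<m_0/2$.
Put $J=\lfloor m\rfloor+1$, and divide the support of $\nu$ into at most $J$ classes on which $\log\nu$ has oscillation at most $1$.
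Let $\pi_j$ be their masses, $\nu^j$ the conditional measures, and $h_j=-\E_{\nu^j}\log\nu$.
Then $H(\nu^j)=h_j+\log\pi_j$, $\sum_j\pi_jh_j=H(\nu)$, and $|h_j-H(\nu)|\le m_0$.
Replacing $\nu$ by $\nu^j$ changes $W\omega(\Delta)$ by an amount $\tau_j$ satisfying
\[
 \tau_j\le W\log(1/\pi_j)+t_j+o(1),\qquad t_j=W\omega'(\Delta)\bigl(H(\nu)-h_j\bigr).
\]
The $t_j$ are bounded and $\sum_j\pi_jt_j=0$.
H\"older's inequality therefore gives
\[
 \Sigma:=\sum_j\pi_j\e^{\tau_j/M}
 \le\e^{o(1)/M}J^{W/M}\Bigl(\sum_j\pi_j\e^{t_j/(M-W)}\Bigr)^{1-W/M}
 =\exp\Bigl(\frac{W\log J+o(1)}M\Bigr).
\]
For every $u\in X$ we have $\sum_j\pi_j(\nu^j(N(u))-q)\ge s(u)$.
Hence some index $j=j(u)$ satisfies
\[
 \nu^j(N(u))\ge q+s(u)\,\e^{\tau_j/M}/\Sigma.
\]
Classify the vertices by this index and by unit intervals of $M\log s$, in both colors.
Some class has $\mu$-measure at least $J^{-4}$.
This class, with the corresponding measures $\nu^j$ and functions $s\,\e^{\tau_j/M}/\Sigma$, forms a state with oscillation bound $1$.
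The terms $\tau_j$ cancel in its potential, which is at least
\[
 \Phi+\zeta(m-1)-(4+W_1+W_2)\log J-o(1).
\]
By~\eqref{eq:m0}, $m<m_0/2$.
From now on we may thus raise $m$ by $2T$, at a cost of $\eta$ in potential.

\emph{Discard irregular vertices.}
For each color, put $h=\log\nu+H(\nu)$ on the support of $\nu$, and $g_v=\mathbf 1_{N(v)}/\nu(N(v))$ for $v\in X$.
Then $\E_\nu h=0$ and $|h|\le m_0$.
Let $B$ be the set of $v\in X$ with $\E_\nu[g_vh]>\eta$.

Replacing $\nu$ by $(1+h/(2m_0))\nu$ lowers its entropy by at most $m_0$ and raises the oscillation of $\log\nu$ by at most $\log3$.
For $v\in B$, it multiplies $\nu(N(v))$ by at least $1+\eta/(2m_0)$.
If $B$ is nonempty, we obtain a state on $B$ with $s$ multiplied by the same factor.
Near-maximality gives $\mu(B)(1+\eta/(2m_0))^M=O(1)$, so $\mu(B)=o(1)$.
Call a vertex \emph{regular} if it lies outside $B$ in both colors, and let $\mu'$ be $\mu$ conditioned on the regular vertices.
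Then $\mu'\le\e^\eta\mu$.

For $\vartheta\in\{\theta,1\}$, put $\nu^{v,\vartheta}=(1-\vartheta+\vartheta g_v)\nu$.
If $v$ is regular, then
\begin{equation}\label{eq:entropy}
 H(\nu^{v,\vartheta})=H(\nu)-D_\vartheta\bigl(\nu(N(v))\bigr)-\vartheta\,\E_\nu[g_vh]
 \ge H(\nu)-D_\vartheta(q)-\eta.
\end{equation}
This replacement raises the oscillation of $\log\nu$ by at most $T$, and does not raise it if $\vartheta=1$.

\emph{Introduce the kernels.}
For each color, let $\lambda=\min_{u\in X}(q+s(u))/s(u)\le1/s_*$ and
\[
 Z(u,v)=M\lambda\,\E_\nu[(g_u-1)(g_v-1)].
\]
This is a positive kernel, and $Z\le M/(s_*q)\le CM$.
We have $\nu^{v,\vartheta}(N(u))=\nu(N(u))(1+\vartheta Z(u,v)/(M\lambda))$, where the last factor is nonnegative.
Consequently
\begin{equation}\label{eq:degree}
 \nu^{v,\vartheta}(N(u))\ge q+s(u)\Bigl(1+\frac{\vartheta\rho(u)Z(u,v)}M\Bigr),\qquad
 \rho(u)=\frac{q+s(u)}{\lambda s(u)}\in[1,\e^{m_0/M}].
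\end{equation}

Let $v$ be regular and $t\ge0$, and suppose that $\{u:Z(u,v)\ge t\}$ is nonempty.
By~\eqref{eq:degree}, this set supports a state in which $\nu$ is replaced by $\nu^{v,1}$ and $s$ by $(1+t/M)s$.
Near-maximality and~\eqref{eq:entropy} give
\[
 \mu\{u:Z(u,v)\ge t\}\,(1+t/M)^M\le\e^\eta(\e^\eta/q)^W.
\]
Thus $Z_1$ and $Z_2$ satisfy the hypotheses of Lemma~\ref{lem:kernel} with respect to $\mu'$.

\emph{Extend one of the cliques.}
Fix a regular vertex $v$ and a color $c$, and put $\vartheta_c=1$ and $\vartheta_{\bar c}=\theta$.
Let $X_c(v)$ be the set of $u\in X\cap N_c(v)$ with $|Z_1(u,v)|,|Z_2(u,v)|\le T$.
If this set is nonempty, replace $X$ by it, add $v$ to $A_c$, and raise $m$ by $2T$.
For $j=1,2$, replace $\nu_j$ by $\nu_j^{v,\vartheta_j}$ and $s_j(u)$ by
\[
 s_j(u)\exp\bigl((\vartheta_jZ_j(u,v)-\eta)/M\bigr).
\]
For large $M$, \eqref{eq:degree} shows that the result is a state.
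By~\eqref{eq:entropy} and the choice of $\delta$, each $\Delta_j$ grows by at most $2\eta$.
Near-maximality now gives
\[
 \sum_{u\in X_c(v)}\mu(u)\,\e^{Z_c(u,v)+\theta Z_{\bar c}(u,v)}\le\e^{-x_c+(4+2W_1+2W_2)\eta}.
\]
Sum over the two colors, use $\mu'\le\e^\eta\mu$, and average over $v$ with respect to $\mu'$.
The omitted terms $u=v$ contribute at most $\e^{2T+2m_0+\eta}/|X|=o(1)$.
Hence
\[
 \E\bigl[\min\{\e^{Z_1+\theta Z_2},\e^{\theta Z_1+Z_2}\}\,\mathbf 1_{|Z_1|,|Z_2|\le T}\bigr]
 \le(\e^{-x_1}+\e^{-x_2})\,\e^{(5+2W_1+2W_2)\eta}+o(1).
\]
By~\eqref{eq:eta}, this contradicts Lemma~\ref{lem:kernel} when $K_0$ is large.\qed

\section{The Scalar Inequalities}\label{sec:scalar}
\begin{proof}[Proof of Lemma~\ref{lem:valid}]
Let $\theta=1/m$ and $Q(V)=V^m-\gamma(V-1)$.
If $Q(V)>0$, the difference between the two sides of~\eqref{eq:valid} is smallest at $U=a/Q(V)$.
It therefore suffices to show that $Q>0$ and
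\[
 \varphi(V):=a+a\log\frac{Q(V)}{aV}+\gamma(V-1)\ge\kappa\qquad(V>0).
\]

For $\kappa=2^{-m-1}$, take $a=\gamma=2^{-m}$.
Then $Q/a=(2V)^m+1-V$ and $\varphi/a=V+\log(Q/(aV))$.
If $V\ge1/2$, then $Q/a\ge V$, so $\varphi/a\ge1/2$.
If $V\le1/2$, then $\varphi/a\ge V+\log((1-V)/V)$, which decreases to $1/2$ as $V$ increases to $1/2$.

For $m=3$ and $\kappa=6/7$, take $a=30/19$ and $\gamma=60/11$.
Here $Q>0$, because $V^3\ge\frac{27}4(V-1)$ and $\gamma<27/4$.
Using $2a=\gamma(a-1)$, differentiation gives
\[
 \varphi'(V)=\frac{\gamma(V-1)P(V)}{VQ(V)},\qquad P(V)=V^3+aV^2+(a-\gamma)V+a.
\]
The cubic $P$ has a negative root and satisfies $0<P(0.65)<0.002$, $P(0.66)<0$, and $P(1)>0$.
Hence the only local minima of $\varphi$ are at $1$ and at a point $V_1\in(0.65,0.66)$, and one of them is global.
We have $\varphi(1)=a(1-\log a)>0.8577$.
On $[0.65,V_1]$, the cubic is decreasing and $VQ(V)>1$, so $|\varphi'|<0.004$.
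Since $\varphi(0.65)>0.861$, it follows that $\varphi(V_1)>0.86$.
Both minima exceed $6/7$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBC} P.~Balister, B.~Bollob\'as, M.~Campos, S.~Griffiths, E.~Hurley, R.~Morris, J.~Sahasrabudhe, and M.~Tiba, Upper bounds for multicolour Ramsey numbers, \emph{J. Amer. Math. Soc.}, doi:10.1090/jams/1069.
\bibitem{CGMS} M.~Campos, S.~Griffiths, R.~Morris, and J.~Sahasrabudhe, An exponential improvement for diagonal Ramsey, arXiv:2303.09521.
\bibitem{CFW} G.~Chen, Q.~Fan, and C.~Wang, A new upper bound for diagonal Ramsey numbers $R(n,n)$, arXiv:2612.04894.
\bibitem{Conlon} D.~Conlon, The Ramsey number of books, \emph{Adv. Comb.} (2019), Paper No.~3.
\bibitem{CFoW} D.~Conlon, J.~Fox, and Y.~Wigderson, Ramsey numbers of books and quasirandomness, \emph{Combinatorica} 42 (2022), 309--363.
\bibitem{EFRS} P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp, The size Ramsey number, \emph{Period. Math. Hungar.} 9 (1978), 145--161.
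\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.
\bibitem{GNNW} P.~Gupta, N.~Ndiaye, S.~Norin, and L.~Wei, Optimizing the CGMS upper bound on Ramsey numbers, arXiv:2407.19026.
\bibitem{KL} J.~Kim and H.~Liu, Reading books with weights improves Ramsey upper bounds, arXiv:2612.22375.
\bibitem{LW} Z.~Lu and S.~Wang, Retained-set descent for diagonal Ramsey numbers, arXiv:2609.14525.
\bibitem{Thomason} A.~Thomason, On finite Ramsey numbers, \emph{European J. Combin.} 3 (1982), 263--273.
\bibitem{YM} G.~Yang and Y.~Mao, New upper bound for multicolor Ramsey numbers, arXiv:2608.01962.
\end{thebibliography}
\end{document}
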